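\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{proof}{\par\medskip\noindent{\it Proof.}~}{\hfill $\square$\par\medskip}

\def\<{\langle}
\def\>{\rangle}
\def\Z{\mathbb{Z}}
\def\C{\mathcal{C}}
\def\T{\mathcal{T}}
\def\G{\Gamma}
\def\La{\Lambda}
\def\sm{\smallsetminus}
\def\rk{\mathrm{rk}\,}
\def\rr{\overline{\mathrm{rk}}\,}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\title{Intersections of subsurface subgroups\\ in one-relator surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Howie and Saeed carried the intersection theorems of Bagherzadeh and Collins
over to one-relator surface groups, for subsurfaces bounded by one separating
curve. We prove such theorems for any component of the complement of a
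multicurve, provided that the relator crosses either a curve leading out of the
component or three curves having the component on both sides. The number three
is best possible. Under the first alternative we also bound the ranks of the
intersections with every finitely generated subgroup.
\end{abstract}

\section{Introduction}

Let $G=\<X:R\>$ with $R$ cyclically reduced. A subset of $X$ that leaves out a
letter of $R$ generates a {\em Magnus subgroup} of $G$, and is a free basis for
it by the Freiheitssatz \cite{Mg}. Collins \cite{Col04,Col08} described how two
such subgroups meet. (Throughout, the trivial group counts as cyclic.)

\begin{Theorem}\label{col}
Let $M_1,M_2$ be the Magnus subgroups generated by $X_1,X_2\subset X$.
\begin{enumerate}
\item[(a)] $M_1\cap M_2=\<X_1\cap X_2\>*I$, where $I$ is trivial or infinite
cyclic. If $R$ is a proper power, then $I$ is trivial.
\item[(b)] If $g\notin M_1M_2$, then $M_1\cap gM_2g^{-1}$ is cyclic.
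\end{enumerate}
\end{Theorem}

The case $M_1=M_2$ of (b) is due to Bagherzadeh \cite{Ba}, and is expressed by
saying that Magnus subgroups are {\em cyclonormal}. More recently,
Jaikin-Zapirain and Linton \cite[\S6]{JL} showed that a Magnus subgroup $M$ is
{\em strongly inert}: for every finitely generated $H\le G$,
$$\sum_{HgM}\rr(H\cap gMg^{-1})\le\rr H .$$
The sum runs over double cosets, $\rk$ is the least number of generators, and
$\rr=\max(\rk-1,0)$.

A {\em one-relator surface group}, in the sense of Hempel \cite{Hem}, is a group
$G=\Sigma/\<\<R\>\>$ where $\Sigma$ is the fundamental group of an orientable
surface $S$. Howie and Saeed \cite{HS} proved analogues of Theorem \ref{col} for
the fundamental group of one side of a separating simple closed curve. They
also showed by an example that the complement of a nonseparating curve need not
give a cyclonormal subgroup, and they restricted their definition of Magnus
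subgroup to the separating case. Our aim is to find how far the theory really
extends.

By a {\em multicurve} we mean a locally finite family $\C$ of disjoint simple
closed curves in $S$ such that every component of $S\sm\C$, or {\em piece}, has
nonabelian fundamental group. Let $Y$ be a piece. A curve of $\C$ is a
{\em border} of $Y$ if $Y$ lies on exactly one side of it, and a {\em slit} of
$Y$ if $Y$ lies on both sides. We say that $R$ {\em crosses} a curve if it
cannot be freely homotoped off that curve.

\head{Definition} The group $M=\pi_1(Y)$ is a {\em Magnus subgroup} of $G$ if
$R$ crosses a border of $Y$, or at least three slits of $Y$. Two Magnus
subgroups are {\em compatible} if all their borders and slits can be isotoped
into one multicurve.

\medskip
These groups embed in $G$ (Lemma \ref{core}). The Magnus subgroups of \cite{HS}
are those with one border and no slits. Our results are as follows.

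\head{Theorem \ref{inert}}
{\it If $R$ crosses a border of $Y$, then $\pi_1(Y)$ is strongly inert in $G$.}

\head{Theorem \ref{cyc}}
{\it Every Magnus subgroup of $G$ is cyclonormal.}

\medskip
The main theorem compares the intersections
$$K_g=M_1\cap_G gM_2g^{-1}\quad(g\in G),\qquad
J_\sigma=M_1\cap_\Sigma\sigma M_2\sigma^{-1}\quad(\sigma\in\Sigma).$$
The groups $J_\sigma$ can be read off from the surface.

\head{Theorem \ref{main}}
{\it Let $M_1,M_2$ be compatible Magnus subgroups. There is a set $E\subset G$,
either empty or a single double coset $M_1gM_2$, with the following properties.
\begin{enumerate}
\item[(a)] An element $g\notin E$ has at most one preimage $\sigma\in\Sigma$
with $J_\sigma\ne1$. If it has one, then $K_g=J_\sigma$. If it has none, then
$K_g$ is cyclic.
\item[(b)] If $g\in E$, then $K_g=J_\sigma*\Z$ or $K_g=J_\sigma*J_\tau$. Here
$\sigma,\tau$ are preimages of $g$ in different double cosets of $\Sigma$, and
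$J_\sigma,J_\tau\ne1$.
\item[(c)] If $R$ is a proper power, then $E$ is empty.
\end{enumerate}}

\head{Theorem \ref{few}}
{\it Suppose that $R$ crosses no border of $Y$, and crosses either exactly two
slits, or exactly one slit with algebraic intersection number zero. Then
$M=\pi_1(Y)$ embeds in $G$, and $M\cap gMg^{-1}$ has rank at most $2$ for all
$g\notin M$.}

\medskip
In the setting of \cite{HS}, the $\sigma$ with $J_\sigma\ne1$ form at most one
double coset. Thus Theorems \ref{cyc} and \ref{main} contain
\cite[Theorems 3.1, 4.1 and 5.1]{HS}. Our proofs do not use those theorems.

We give examples showing that the hypotheses are sharp. For every $Y$ with two
slits, some $R$ crossing just those slits violates Theorems \ref{cyc} and
\ref{main} and attains the bound in Theorem \ref{few}. Both forms in Theorem
\ref{main}(b) occur. Theorem \ref{main} is false without compatibility, whereas
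Theorem \ref{inert} needs no such condition. No number of slits can replace the
border in Theorem \ref{inert}.

Among relators that cross a border or slit of $Y$, one kind is left untreated:
those crossing only a single slit, with nonzero algebraic intersection number.
For these $\pi_1(Y)$ need not embed in $G$ \cite{HSF}, and when it does we show
that rank $3$ can occur. We have no upper bound in that case. Nor do we extend
the algorithm of \cite[Theorem 4.2]{HS}.

The proofs are inductions through infinite cyclic covers, in the tradition of
Magnus and of Hempel. The decomposition in Lemma \ref{stag} is modelled on those
in \cite{HS,HSF}, and Lemma \ref{level} is the Bass--Serre argument of
\cite{HS}. The deduction of inertia from the vanishing of a second homology
group follows \cite{JL}. After the preliminaries in \S\ref{prelim}, the four
theorems are proved in order in \S\S\ref{secinert}--\ref{secfew}.

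\section{Preliminaries}\label{prelim}

A surface with boundary is replaced by its interior, so our surfaces have no
boundary and may be noncompact. We use the following Freiheitssatz.

\begin{Theorem}{\rm\cite[Theorems 3.1 and 5.1]{HSF}}\label{fhs}
Suppose that $\C$ consists of two curves crossed by $R$, or of one curve crossed
by $R$ with algebraic intersection number zero. Then the fundamental group of
each piece embeds in $G$.
\end{Theorem}

In \cite{HSF} this is proved for $1$-acylindrical cyclic splittings of limit
groups, which covers surfaces of finite type. The general case follows by
exhausting $S$ by subsurfaces of finite type.

We also need a fact about classical one-relator groups. For von Neumann
dimension and $L^2$-Betti numbers we refer to \cite{Lu}.

\begin{Lemma}\label{fox}
Let $G=\<X:U^n\>$, where $U$ is cyclically reduced, is not a proper power, and
involves the letter $x$. Let $\mu$ be a square-summable function on the set
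$G/\<U\>$ of relator circuits $\gamma$ in the Cayley graph. If
$\sum\mu(\gamma)\gamma$ has coefficient zero on every $x$-edge, then $\mu=0$.
\end{Lemma}

\begin{proof}
These functions form a closed invariant subspace $V$ of $\ell^2(G/\<U\>)$, and
the latter has dimension $1/n$. Moreover $V$ is the kernel of a matrix over
$\Z G$ acting on $\ell^2(G)$. Finite subgroups of $G$ have order dividing $n$,
so the strong Atiyah conjecture, proved for one-relator groups in
\cite[Corollary 1.3]{JLA}, gives $\dim V\in\frac1n\Z$. Hence $V$ is zero or the
whole space. By Weinbaum \cite{We}, no nonempty proper subword of a cyclically
reduced relator is trivial in $G$. So relator circuits are embedded, and the
indicator function of one circuit is not in $V$.
\end{proof}

\head{Dual graphs.}
Fix $S$, a multicurve $\C$ and $R\ne1$. Put $N=\<\<R\>\>$, and let
$\tilde S\to S$ be the regular cover with group $G$. Let $\G$ be the graph dual
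to $\C$, whose vertices are the pieces and whose edges are the curves. Let $T$
and $\Delta=N\backslash T$ be the corresponding graphs for the universal cover
and for $\tilde S$. Distinct edges of the tree $T$ have trivially intersecting
stabilisers. Edges of $\Delta$ have cyclic stabilisers, so:
\begin{quote}
$(\dagger)$ A subgroup of $G$ that stabilises a tree $W\subset\Delta$ and two
disjoint subtrees of $W$ is cyclic.
\end{quote}

Write $R=U^n$ with $U$ not a proper power. Represent $U$ by a closed curve
$\rho$ in general position whose lifts trace reduced paths in $T$. Then $\rho$
meets exactly the curves that $R$ crosses. Let $\G_R\subset\G$ be the subgraph
that it traverses, and put
$$c(\rho)=\#\{\mbox{double points of }\rho\}
+\sum_{\beta\in\C,\ \beta\cap\rho\ne\emptyset}(|\rho\cap\beta|-1).$$
Deleting curves from $\C$ does not increase $c$, and adding curves disjoint from
$\rho$ does not change it.

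A subgraph $\La\subset\G$ determines an open set $S(\La)$, the union of its
pieces and curves. A {\em sheet} of $\La$ is a component $A$ of the preimage of
$\La$ in $\Delta$. Its stabiliser $G_A$ is the image of the fundamental group of
a component of $S(\La)$. We call $\La$, which may be disconnected, a
{\em Magnus subgraph} if it is of one of two types:
\begin{description}
\item[type I:] $\G_R$ has at least two vertices, and $\La$ omits one of them;
\item[type II:] $\La$ omits at least three edges of $\G_R$.
\end{description}
A Magnus subgroup comes from a connected Magnus subgraph, of type I if $R$
crosses a border. Two compatible ones come from subgraphs of the same $\G$.

We call $S$ {\em full} if $\G=\G_R$ and the finite graph
$\Theta=\rho\cup\bigcup\C$ carries $\pi_1(S)$. A full surface has finite type.
The hypothesis of the next lemma holds whenever there is a Magnus subgraph.

\begin{Lemma}\label{core}
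Suppose that $R$ crosses at least two curves of $\C$, or crosses one with
algebraic intersection number zero. Put $S_R=S(\G_R)$ and
$G_R=\pi_1(S_R)/\<\<R\>\>$, and call the sheets of $\G_R$ {\em cores}.
\begin{enumerate}
\item[(a)] The group $G_R$ and the groups of all the pieces embed in $G$. Each
core is a copy of the graph $\Delta$ of $S_R$, and collapsing each core to a
point turns $\Delta$ into a tree.
\item[(b)] If $\La$ is of type I, or omits two edges of $\G_R$, then its sheets
are trees, and the group of each component of $S(\La)$ embeds in $G$.
\item[(c)] By adding to $\C$ curves disjoint from $\rho$, we can make $S_R$
full.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By Theorem \ref{fhs}, the groups of the pieces of $S_R$ embed in $G_R$. So
$G$ is the fundamental group of the graph of groups obtained by collapsing
$\G_R$ to a vertex with group $G_R$.

(b) Each component of $\La\cap\G_R$ omits two edges of $\G_R$ or a separating
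edge of $\G_R$, so its group embeds in $G_R$ by Theorem \ref{fhs}. Hence a sheet
$A$ of $\La$ meets each core in a forest. All other edges separate $\Delta$, so
$A$ is a tree. The kernel in question acts freely on a subtree of $T$ with
quotient $A$, and is therefore trivial.

(c) Take a regular neighbourhood of the union of $\rho$ and the curves that it
meets, and fill in the complementary discs. Add the boundary curves of the
resulting surface to $\C$, discarding any that would create an annular piece.
\end{proof}

\head{Cyclic covers.}
Let $\phi:G\to\Z$ be an epimorphism with kernel $G'$. Put
$S'=G'\backslash\tilde S$ and $\G'=G'\backslash\Delta$. Let $t$ generate the
deck group of $S'$, let $\rho_i=t^i\rho_0$ be the lifts of $\rho$, and let $R_i$
be the corresponding conjugates of $R$.

\begin{Lemma}\label{desc}
{\rm(a)} If $S$ is full and $\phi$ kills every curve of $\C$, then
$c(\rho_0)<c(\rho)$, where $c(\rho_0)$ refers to the preimage of $\C$.

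{\rm(b)} If $\G=\G_R$ and $\phi$ kills every piece, then $\rho_0$ visits more
vertices of $\G'$ than $\G$ has.
\end{Lemma}

\begin{proof}
(a) Otherwise every double point of $\rho$ lifts to one of $\rho_0$, and
$\rho_0$ meets just one lift of each curve. Then $\Theta$ lifts to $S'$, so
$\phi=0$.

(b) Here $\G'\to\G$ is a connected infinite cyclic covering. The subgraph
traversed by $\rho_0$ maps onto $\G$. If this map were injective on vertices it
would be an isomorphism, and the covering would be trivial.
\end{proof}

\begin{Lemma}\label{term}
Let $S$ have finite type, and let $\La$ be a nonempty connected subgraph
omitting a vertex. Suppose that no epimorphism $G\to\Z$ kills $\pi_1(S(\La))$.
Then $\La$ omits just one vertex, which is a pair of pants, and just one or two
edges, which join that vertex to $\La$. This pair of pants contains a line
$\lambda$, properly embedded in $S$, such that $S(\La)\subset S\sm\lambda$ is a
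homotopy equivalence.
\end{Lemma}

\begin{proof}
Replace $S$ and $S(\La)$ by compact models $\bar S\supset Y$. The hypothesis
implies that $H^1(\bar S,Y)$ has rank at most $1$. This group is the direct sum
of the groups $H^1(W,W\cap Y)$, where $W$ runs over the complementary
subsurfaces. The summand has rank $1-\chi(W)$ if $\partial W\subset Y$, and rank
$-\chi(W)$ otherwise. All these ranks are positive, and some $W$ has
$\chi(W)<0$. So there is only one $W$, it has $\chi(W)=-1$, and
$\partial W\not\subset Y$. Thus it is a pair of pants with one or two
{\em free} ends, that is, ends of $S$. If there are two, let $\lambda$ join
them. If there is one, let $\lambda$ run from it to itself, separating the other
two ends.
\end{proof}

Now suppose that $\G=\G_R$. We choose {\em markers} in one of two ways:
\begin{description}
\item[(V)] one vertex whose piece is killed by $\phi$, provided that $\rho_0$
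visits at least two vertices of $\G'$;
\item[(E)] three edges, provided that $\phi$ kills every piece.
\end{description}
The lifts of a marker to $\G'$ are linearly ordered by $t$. For each marker
separately, delete from $\G'$ the lifts above the highest one, and below the
lowest one, that $\rho_i$ meets. (A vertex is deleted with its incident edges.)
Call the result $\G_i$. Let $\G_i^\circ$ be the component containing $\rho_i$,
and put $S_i=S'(\G_i^\circ)$.

A {\em block of level $i$} is a component of the preimage of $\G_i$ in $\Delta$.
It is {\em principal} if it lies over $\G_i^\circ$. A {\em wall} is a component
of the preimage of some $\G_i\cap\G_{i+1}$. Let $\T$ be the graph whose vertices
are the blocks and whose edges are the walls, each labelled by its index $i$.

In case (V), a curve not killed by $\phi$ lifts to lines, which are not adjacent
to lifts of the marker. When quoting results for $S_i$ we use the multicurve
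formed by the closed lifts.

\begin{Lemma}\label{stag}
\begin{enumerate}
\item[(a)] $\T$ is a tree. The blocks and walls that contain a given vertex or
edge of $\Delta$ form a nonempty path in $\T$, with at most one block on each
level.
\item[(b)] A principal block of level $i$ is a copy of the graph $\Delta$ of
$(S_i,R_i)$, and its stabiliser in $G'$ is $\pi_1(S_i)/\<\<R_i\>\>$. Its walls
on either side are the sheets of a Magnus subgraph for $S_i$, of type I in case
{\rm(V)} and of type II in case {\rm(E)}.
\item[(c)] All walls are trees. A block that is not principal has one wall on
each side, and is equal to both.
\end{enumerate}
\end{Lemma}

\begin{proof}
We obtain $\G_i\cap\G_{i+1}$ from $\G_i$ by deleting the lowest lift of each
marker, and $\G_i\cap\G_{i-1}$ by deleting the highest. These lifts are met by
$\rho_i$. So the other components of $\G_i$ are unaffected, and
$\G_i^\circ\cap\G_{i\pm1}$ is a Magnus subgraph of the stated type.

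Each vertex or edge of $\G'$ is met by some $\rho_i$, and lies in $\G_i$ for an
interval of values of $i$. Hence $S'$ is homotopy equivalent to the union of the
spaces $S'(\G_i)\times\{i\}$ and $S'(\G_i\cap\G_{i+1})\times[i,i+1]$. This is a
graph of spaces. Impose the relation $R_i$ in the vertex group $\pi_1(S_i)$ for
each $i$. By Lemma \ref{core}(b) the edge maps remain injective. We obtain a
graph of groups with fundamental group $G'$ and Bass--Serre tree $\T$, and all
the assertions follow.
\end{proof}

\section{Strong inertia}\label{secinert}

Suppose that $\G_R$ has at least two vertices, one of which, $v$, is a pair of
pants. Remove thin open collars from the three ends of this piece, leaving a
compact pair of pants $Z$, and put $Y=S\sm\mathrm{int}\,Z$. We choose the
collars so that $\rho$ enters them only to cross a curve of $\C$.

Cellulate $S$ so that $Z$ and $\rho$ are subcomplexes. Form $\tilde X$ from
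$\tilde S$ by attaching one disc along each closed curve that covers $\rho$.
Then $\tilde X$ is simply connected, and $G$ acts on it with finite cell
stabilisers. Let $\tilde Y,\tilde Z\subset\tilde S$ be the preimages of $Y,Z$,
and let $\Omega$ be the set of $2$-cells of $\tilde X$ that are not in
$\tilde Y$. A {\em relative cycle} is an element of $\ell^2(\Omega)$ whose
boundary vanishes on each $1$-cell not in $\tilde Y$.

\begin{Proposition}\label{van}
Every relative cycle is zero.
\end{Proposition}

\begin{proof}
The components of $\tilde Z$ and of $\partial\tilde Z$ are noncompact, by Lemma
\ref{core}(a). A relative cycle that vanishes on the attached discs is constant
on each component of $\tilde Z$, and so is zero.

We use induction on $c(\rho)$. Delete the curves not adjacent to $v$, and then
apply Lemma \ref{core}(c). Each disc and each component of $\tilde Z$ belongs to
one core, and the part of a relative cycle in one core is a relative cycle for
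$S_R$. So we may assume that $S$ is full and that all curves are adjacent to
$v$.

\head{Case 1.} Some epimorphism $\phi:G\to\Z$ kills $\pi_1(Z)$.

Suppose that the space $V$ of relative cycles is nonzero. Choose
$h:\Omega\to\Z$ with $h(g\omega)=h(\omega)+\phi(g)$. There is a bound $b$ for
the difference of the values of $h$ on two cells that share a $1$-cell outside
$\tilde Y$. We first find a nonzero relative cycle with $h$ bounded on its
support, by the usual F{\o}lner argument.

Let $P$ be the orthogonal projection onto $V$, and $Q$ that onto
$\ell^2(h^{-1}[1,L])$. The closure $V_L$ of $QV$ satisfies
$$\dim_{G'}V_L\ \ge\ \mathrm{tr}_{G'}(QPQ)\ =\ L\dim_GV .$$
The elements of $V_L$ that vanish for the first $b$ and the last $b$ values of
$h$ in $[1,L]$ are relative cycles. They form a subspace of codimension at most
$2b\dim_G\ell^2(\Omega)$. For large $L$ this gives a relative cycle $\xi\ne0$ as
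required.

Take $v$ as marker. Let $q$ be largest such that $\xi$ is nonzero on a disc over
$\rho_q$, and let $D$ be the principal block of level $q$ to which such a disc
belongs. The highest lift $Z^+$ of $Z$ met by $\rho_q$ is not met by any
$\rho_i$ with $i<q$. So the restriction of $\xi$ to the discs over $\rho_q$ and
the cells over $Z^+$ that belong to $D$ is a nonzero relative cycle for
$(S_q,R_q,Z^+)$. By Lemma \ref{desc}(a), this contradicts the inductive
hypothesis.

\head{Case 2.} There is no such epimorphism.

Apply Lemma \ref{term} to the subgraph $\{v\}$. Then $\G$ consists of $v$, one
other vertex $w$, and one or two edges joining them. So $v$ also has a free end.
As in that lemma, $v$ contains a line $\lambda$ running between free ends, with
$S\sm\lambda$ homotopy equivalent to the piece $w$. Thus
$\Sigma=\pi_1(w)*\<x\>$ is free, $x$ is dual to $\lambda$, and $R$ involves $x$.

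Let $\xi$ be a relative cycle, and $\mu$ its restriction to the discs. The curve
$\rho$ misses the boundary circles of $Z$ at the free ends. So $\xi$ is
constant, and hence zero, on the cells along any lift of such a circle. As we
follow a lift of $\lambda$ across $\tilde Z$, the jumps of $\xi$ therefore add
up to zero. This says that $\sum\mu(\gamma)\gamma$ has intersection number zero
with every lift of $\lambda$. These numbers are the coefficients of the
$x$-edges in Lemma \ref{fox}. Hence $\mu=0$, and so $\xi=0$.
\end{proof}

\begin{Proposition}\label{ineq}
Let $\La$ be of type I and let $H\le G$ be finitely generated. Then
$\sum_A\rr(H\cap G_A)\le\rr H$, where $A$ runs over representatives of the
$H$-orbits of sheets of $\La$.
\end{Proposition}

\begin{proof}
The groups $G_A$ are free, so we may assume that $H$ is infinite. We use
$L^2$-Betti numbers defined by homology with coefficients in the von Neumann
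algebra $\mathcal N(H)$ \cite[Chapter 6]{Lu}. Recall that
$b_1^{(2)}(H)\le\rk H-1$, that $b_1^{(2)}=\rr$ for free groups of any rank, and
that $b_1^{(2)}=0$ for cyclic groups.

The vertex of $\G_R$ omitted by $\La$ contains a pair of pants adjacent to a
curve crossed by $R$. After adding curves to $\C$ and choosing $\rho$ again, we
may assume that this pair of pants is a vertex $v$. Let $\La^+\supset\La$ be
obtained by deleting $v$ from $\G$.

The relative $2$-chains of $(\tilde X,\tilde Y)$ with coefficients in
$\mathcal N(H)$ embed in $\ell^2(\Omega)$, compatibly with the boundary map. By
Proposition \ref{van}, the relative $H_2$ is zero. So $H_1$ of $\tilde Y$
injects into $H_1$ of $\tilde X$, with these coefficients. The latter has
dimension $b_1^{(2)}(H)$. Each sheet $A^+$ of $\La^+$ corresponds to a simply
connected component of $\tilde Y$, by Lemma \ref{core}(b). Hence
$$\sum_{A^+}b_1^{(2)}(H\cap G_{A^+})\le b_1^{(2)}(H)\le\rr H .$$
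Finally, $H\cap G_{A^+}$ acts with cyclic edge stabilisers on the tree obtained
from $A^+$ by collapsing the sheets of $\La$. By the Mayer--Vietoris sequence,
its first $L^2$-Betti number is at least the sum, over the orbits of vertices,
of those of the vertex stabilisers.
\end{proof}

Taking $\La$ to be a single vertex, we obtain the following.

\begin{Theorem}\label{inert}
If $R$ crosses a border of a piece $Y$, then $\pi_1(Y)$ is strongly inert in
$G$.
\end{Theorem}

In particular, $\pi_1(Y)$ meets every finitely generated subgroup of $G$ in a
finitely generated subgroup.

\head{Example}
Let $R$ cross $m\ge2$ slits of $Y$ once each, and cross nothing else. Then
$\rho$ lifts to an $m$-gon in $\Delta$. Let $H$ be generated by the stabilisers
of its $m$ edges. Each vertex stabiliser of the $m$-gon meets $H$ in a noncyclic
group. The vertices lie in different $H$-orbits, as we see by mapping to
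$\pi_1(\G)/\<\<R\>\>$, where $H$ dies. So the sum in the definition of strong
inertia is at least $m$, while $\rr H\le m-1$.

\section{Cyclonormality}\label{seccyc}

\begin{Proposition}\label{sheets}
If $A,B$ are distinct sheets of a Magnus subgraph, then $G_A\cap G_B$ is cyclic.
\end{Proposition}

For type I this follows from Proposition \ref{ineq}: a subgroup $H$ of rank $2$
in the free group $G_A\cap G_B$ would give $2\le1$. To pass to type II we use
the next lemma. Case (V) of the lemma needs only type I of the proposition, and
case (E) will not be used until \S\ref{secmain}.

\begin{Lemma}\label{level}
In the situation of Lemma \ref{stag}, a noncyclic subgroup of $G'$ stabilises at
most one block of each level.
\end{Lemma}

\begin{proof}
Otherwise the subgroup fixes the geodesic in $\T$ between two blocks of equal
level. At a local extremum of the level, it stabilises two distinct walls on the
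same side of one block. By Lemma \ref{stag} this block is principal, and the
walls are distinct sheets of a Magnus subgraph for $S_i$. This contradicts
Proposition \ref{sheets}.
\end{proof}

\noindent{\it Proof of Proposition \ref{sheets} for type II.}
By $(\dagger)$ and Lemma \ref{core}(b), we may enlarge the subgraph until it
omits just three edges of $\G_R$. Delete all other curves. Now $\G=\G_R$ has
three edges, and $A,B$ are vertices of $\Delta$. If $\G$ has a vertex other than
the images of $A$ and $B$, then we are in type I.

So suppose that it does not. If the images differ, then $\pi_1(\G)$ has rank
$2$, and there is an epimorphism $\phi:G\to\Z$ killing every piece. If they
agree, then $\pi_1(\G)$ has rank $3$, and we can also arrange that $\phi(g)=0$,
where $B=gA$.

Take the image of $A$ as marker, and choose $i$ so that $\rho_i$ visits the
image of $A$ in $\G'$. In both cases $A$ and $B$ lie in blocks of level $i$, the
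first of which is principal. If $G_A\cap G_B\le G'$ is noncyclic, then these
blocks coincide by Lemma \ref{level}. By Lemma \ref{desc}(b), the images of $A$
and $B$ form a subgraph of type I for $S_i$. So $G_A\cap G_B$ is cyclic after
all. \hfill$\square$

\medskip
The sheets of a single vertex $Y$ correspond to the cosets of $\pi_1(Y)$, and so
we have proved:

\begin{Theorem}\label{cyc}
Every Magnus subgroup of a one-relator surface group is cyclonormal.
\end{Theorem}

\section{Intersections of compatible Magnus subgroups}\label{secmain}

Recall that $K_g=M_1\cap_GgM_2g^{-1}$ and
$J_\sigma=M_1\cap_\Sigma\sigma M_2\sigma^{-1}$.

\begin{Theorem}\label{main}
Let $M_1,M_2$ be compatible Magnus subgroups. There is a set $E\subset G$,
either empty or a single double coset $M_1gM_2$, with the following properties.
\begin{enumerate}
\item[(a)] An element $g\notin E$ has at most one preimage $\sigma\in\Sigma$
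with $J_\sigma\ne1$. If it has one, then $K_g=J_\sigma$. If it has none, then
$K_g$ is cyclic.
\item[(b)] If $g\in E$, then $K_g=J_\sigma*\Z$ or $K_g=J_\sigma*J_\tau$. Here
$\sigma,\tau$ are preimages of $g$ in different double cosets of $\Sigma$, and
$J_\sigma,J_\tau\ne1$.
\item[(c)] If $R$ is a proper power, then $E$ is empty.
\end{enumerate}
\end{Theorem}

We first restate this in a form suited to induction. Let $\La_1,\La_2\subset\G$
be Magnus subgraphs, possibly disconnected. A {\em pair} $(A,B)$ consists of a
sheet of $\La_1$ and a sheet of $\La_2$. Its stabiliser is $K=G_A\cap G_B$. A
{\em contact} of the pair is a component of $A\cap B$, or an oriented edge from
$A$ to $B$ that lies in neither. A contact determines its pair.

The same definitions make sense in $T$. There a pair has at most one contact,
and has one exactly when its stabiliser in $\Sigma$ is nontrivial. The contacts
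in $\Delta$ are the $N$-orbits of the contacts in $T$. In particular they depend
only on the subsurfaces $S(\La_i)$, and not on the rest of $\C$. In the setting
of Theorem \ref{main}, orbits of pairs correspond to double cosets $M_1gM_2$.
The contacts of the pair with stabiliser $K_g$ correspond to the preimages
$\sigma$ of $g$ with $J_\sigma\ne1$, and have stabilisers $J_\sigma$.

Call a pair {\em exceptional} if it has at least two contacts, or if it has no
contact and $K$ is noncyclic. In the first case $K$ is also noncyclic. Indeed,
either $K$ contains the group of a piece, or it contains the stabilisers of two
distinct edges leaving $A$. These are infinite cyclic, and they intersect
trivially because $G_A$ is the isomorphic image of the stabiliser of a subtree
of $T$.

\begin{Proposition}\label{pairs}
The exceptional pairs form at most one $G$-orbit. If a pair is exceptional, then
$R$ is not a proper power, and the contacts of the pair are the vertices of a
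$K$-tree on whose edges $K$ acts freely and transitively.
\end{Proposition}

Theorem \ref{main} follows at once, the two forms in (b) corresponding to one or
two orbits of vertices. We need two lemmas for the proof.

\begin{Lemma}\label{union}
If $\La_1\cup\La_2$ is a Magnus subgraph, then no pair is exceptional.
\end{Lemma}

\begin{proof}
Let $(A,B)$ have noncyclic stabiliser. By Proposition \ref{sheets}, $A$ and $B$
lie in the same sheet $W$ of $\La_1\cup\La_2$. This is a tree, so $A\cap B$ is
connected, and it is nonempty by $(\dagger)$. An edge contact would form a
circuit with $A\cup B$. But $\La_1\cup\La_2$ together with the image of that
edge is still of type I or omits two edges of $\G_R$, so this contradicts Lemma
\ref{core}(b).
\end{proof}

\begin{Lemma}\label{convex}
Take markers as in case {\rm(E)}. Suppose that, for every $i$, the subgraph
$\Xi\subset\G'$ contains at most one of the three highest, and at most one of
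the three lowest, marker lifts in $\G_i$. Then a reduced path in $\Delta$ that
lies over $\Xi$, and has both ends in a block $D$, is contained in $D$. The
preimage of $\Xi$ in $\Delta$ is a forest.
\end{Lemma}

\begin{proof}
Assign to each edge of the path a block containing it, so as to minimise the sum
of the distances in $\T$ from these blocks to $D$. Suppose that a farthest
assigned block $D'$ is not $D$, and let $\omega$ be its wall in the direction of
$D$. Consider a maximal subpath all of whose edges are assigned to $D'$. Each of
its ends also lies in a block other than $D'$ that is no farther from $D$. By
Lemma \ref{stag}(a), both ends lie in $\omega$.

If $D'$ is not principal, then it equals $\omega$. If it is principal, then
$\omega$ and the subpath both avoid the lifts of two edges crossed by its
relator. They therefore lie in a forest, by Lemma \ref{core}(b). In either case
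the subpath lies in $\omega$. We can then reassign its edges to the block on the
other side of $\omega$, contrary to minimality.

Every vertex of $\Delta$ lies in a block of each level. So a closed reduced path
over $\Xi$ lies in blocks of levels $0$ and $1$, and hence in a wall. As walls
are trees, the path is constant.
\end{proof}

\noindent{\it Proof of Proposition \ref{pairs}.}
We use induction on $c(\rho)$ and, for fixed $c(\rho)$, on the number of edges
of $\G_R$.

\head{Step 1. We may assume that $S$ is full.}
By Lemma \ref{core}(c), it suffices to deduce the proposition for $S$ from the
proposition for $S_R$ and the subgraphs $\La_i\cap\G_R$. Call the cores and the
remaining vertices of $\Delta$ {\em nodes}. They are the vertices of the tree in
Lemma \ref{core}(a). A sheet meets each node in a connected or empty set.

Let $(A,B)$ be exceptional. Since $K$ fixes no edge, $A$ and $B$ meet a common
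node. The common nodes $D$ span a subtree whose edges lie in $A\cap B$, and
every edge contact lies in a common node. Each pair $(A\cap D,B\cap D)$ has a
contact. This is clear if there are several common nodes. If there is only one,
then it is stabilised by $K$, and we apply the proposition for $S_R$.

For each pair in a node that has a contact we have a tree on its contacts,
namely a point if the pair is not exceptional. Choose these trees
$G$-equivariantly. Their edges, if there are any, form one free $G$-orbit. Join
the trees of the pairs $(A\cap D,B\cap D)$ by the edges of $A\cap B$ between the
nodes, and then collapse those joining edges. The result is a $K$-tree whose
vertices are the contacts of $(A,B)$. It has an edge, because $(A,B)$ is
exceptional. Since an edge determines the pair $(A,B)$, all the assertions
follow.

\head{Step 2. Reduction to two cases.}
After interchanging the subgraphs if necessary, we may assume one of the
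following.
\begin{description}
\item[(A)] $\La_1$ is connected and contains every vertex of $\G$.
\item[(B)] $\La_1$ and $\La_2$ are connected and each omits a vertex, but
$\La_1\cup\La_2$ contains every vertex.
\end{description}
To see this, suppose that (A) fails in both orders. By Lemma \ref{union}, an
exceptional pair lies over components $P_1\subset\La_1$ and $P_2\subset\La_2$
whose union contains every vertex and all but at most two edges. Suppose that
$(P_1',P_2')$ is a second choice with this property. If $P_1=P_1'$, then $P_1$
contains every vertex, since $P_2\cap P_2'=\emptyset$. This is excluded, so
$P_1\ne P_1'$, and likewise $P_2\ne P_2'$.

A vertex outside $P_1\cup P_1'$ would lie in $P_2\cap P_2'$. So $\La_1$ contains
every vertex and is of type II, and the same holds for $\La_2$. If $\G$ has $e$
edges, then counting the edges of the four components gives
$2(e-2)\le2(e-3)$, which is absurd. Thus there is at most one choice, and
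replacing $\La_i$ by $P_i$ gives (B).

\head{Step 3. Passing to a block.}
Let $\La_1$ be connected, and let $\phi:G\to\Z$ be an epimorphism killing
$\pi_1(S(\La_1))$. Then $\La_1$ lifts isomorphically to $\G'$. Suppose that we
have markers outside $\La_2$, so that the preimage $\La_2'$ of $\La_2$ lies in
every $\G_i$. Suppose also that
$$(*)\qquad\mbox{some lift $\La_1^0$ of $\La_1$ is contained in $\G_0^\circ$.}$$
If the marker is a vertex of $\La_1$, then $(*)$ is automatic: take a lift of
$\La_1$ containing a lift of the marker that $\rho_0$ visits.

Fix a principal block $D$ of level $0$. Any exceptional pair can be translated
so that $A$ lies in $D$ and over $\La_1^0$. Then $K\le G_A\le G'$ stabilises
both $D$ and the block of level $0$ containing $B$. By Lemma \ref{level},
$B\subset D$. An edge with both ends in $D$ lies in $D$: this is clear in case
(V), and in case (E) it is Lemma \ref{convex} for a single edge. Hence $(A,B)$
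has the same stabiliser and the same contacts in $D$ as in $\Delta$.

Suppose further that $\phi$ kills every curve. Then $\La_1^0$ is of type I for
$S_0$, by Lemma \ref{desc}(b) in case (A) and trivially in case (B). Also
$\La_2'\cap\G_0^\circ$ is a Magnus subgraph, since it omits the lifts of the
markers. By Lemma \ref{desc}(a) the inductive hypothesis applies to $S_0$, and
it gives the proposition for $S$.

\head{Step 4. Case (A).}
Here $\La_1$ omits at least three edges. So the homomorphisms $G\to\Z$ that kill
$\pi_1(S(\La_1))$ form a lattice $\Phi$ of rank at least $2$, and they kill
every piece and every curve. If $\La_2$ omits a vertex, take it as marker and
apply Step 3 to any epimorphism in $\Phi$. Otherwise take as markers three edges
outside $\La_2$.

Let $p,q$ be points where $\rho$ crosses edges of $\La_1$. The subpath from $p$
to $q$ is a loop in $\G/\La_1$, and so defines a linear function $h_{pq}$ on
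$\Phi$. The lifts of $p$ and $q$ on $\rho_0$ lie in the same lift of $\La_1$
exactly when $h_{pq}(\phi)=0$.

Suppose first that at most two markers lie in $\La_1$, or that $h_{pq}$ vanishes
identically for some $p,q$ on different markers. Choose a crossing point on each
marker in $\La_1$, including $p$ and $q$ in the second case. At most one linear
condition on $\phi$ is needed to put all these points in the same lift of
$\La_1$. Since $\Phi$ has rank at least $2$, some epimorphism satisfies it. Then
$(*)$ holds, and Step 3 applies.

In the remaining case all three markers lie in $\La_1$, and we can choose an
epimorphism $\phi\in\Phi$ with $h_{pq}(\phi)\ne0$ whenever $p,q$ lie on
different markers. We show that no pair is exceptional. Fix a lift $\La_1^0$,
and obtain $\Xi$ from $\G'$ by deleting all marker lifts outside $\La_1^0$. By
the choice of $\phi$, Lemma \ref{convex} applies to $\Xi$.

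Let $(A,B)$ be a pair with $K$ noncyclic, translated so that $A$ lies over
$\La_1^0$. An edge contact lies over an edge outside $\La_1$, and so not over a
marker. Thus $A$, $B$ and all their contacts lie in the preimage of $\Xi$. This
is a forest, so there is at most one contact.

The group $K\le G'$ stabilises the block of each level that contains $B$. It
also stabilises the subtree of $\T$ spanned by the blocks that meet $A$. So it
fixes a block $D$ in that subtree, of level $i$ say, and $B\subset D$ by Lemma
\ref{level}. By Lemma \ref{convex}, $A\cap D$ is connected. If $D$ is not
principal, then it is a tree, and $A$ meets $B$ by $(\dagger)$. If $D$ is
principal, then $(A\cap D,B)$ is a pair for the subgraphs
$\La_1^0\cap\G_i^\circ$ and $\La_2'\cap\G_i^\circ$, which are of types I and II.
Its stabiliser contains $K$, so it has a contact by induction. In either case
$(A,B)$ has exactly one contact.

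\head{Step 5. Case (B), when some epimorphism $\phi:G\to\Z$ kills
$\pi_1(S(\La_1))$ or $\pi_1(S(\La_2))$.}
By symmetry we assume the former. Take as marker a vertex outside $\La_2$; it
lies in $\La_1$. If $\phi$ kills every curve, then Step 3 applies. Otherwise let
$\beta$ be a curve with $\phi(\beta)\ne0$. Neither end of the edge $\beta$ lies
in $\La_1$. If $\beta$ is an edge of $\La_2$, delete it from $\C$. This changes
neither subsurface, leaves both of type I, and reduces the number of edges of
$\G_R$ without increasing $c(\rho)$. So we are done by induction.

Now let $\beta$ lie outside $\La_2$. As in Step 3, we may assume that an
exceptional pair $(A,B)$ lies, with its contacts, in a principal block $D$ of
level $0$. A lift $\beta'$ of $\beta$ crossed by $\rho_0$ is a line. It splits
the free group $\pi_1(S_0)$ as $P*Q$ or as $P*\Z$, where $P$ and $Q$ are the
groups of the components of $S_0\sm\beta'$, and $R_0$ is not conjugate into $P$
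or $Q$. So these are classical Magnus subgroups of $\pi_1(S_0)/\<\<R_0\>\>$,
with disjoint bases.

Remove from $D$ the edges over $\beta'$. By Magnus' Freiheitssatz the resulting
components are trees, and by Theorem \ref{col} two different ones have cyclic
common stabiliser. So $A$ and $B$ lie in one such tree $W$, and they meet by
$(\dagger)$. An edge contact starts in $A$, so it does not lie over $\beta$, and
it too belongs to $W$. Hence there is exactly one contact, and no pair is
exceptional.

\head{Step 6. Case (B), when there is no such epimorphism.}
Lemma \ref{term} gives lines $\lambda_1,\lambda_2$, lying in different pieces,
with $S(\La_i)\simeq S\sm\lambda_i$. They decompose the free group $\Sigma$ as a
graph of groups with two edges, both having trivial groups. Neither edge
separates, so there are one or two vertices. The vertex groups are nontrivial,
since each component of $S\sm(\lambda_1\cup\lambda_2)$ contains a curve of $\C$.

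Let $T^\flat$ be the Bass--Serre tree, and put
$\Delta^\flat=N\backslash T^\flat$. We regard the sheets as subtrees of these
graphs. A pair in $T^\flat$ has nontrivial stabiliser exactly when its members
share a vertex. So the contacts of $(A,B)$ are now just the common vertices of
$A$ and $B$ in $\Delta^\flat$.

Suppose first that there is one vertex, with group $C$. Then
$\Sigma=C*\<x_1\>*\<x_2\>$, the two subgroups are $C*\<x_1\>$ and $C*\<x_2\>$,
and $R$ is conjugate into neither. The pairs that meet form one orbit. By
Theorem \ref{col}, every other pair has cyclic stabiliser. A pair that meets has
stabiliser $K=C*I$, and its set of contacts is $K/C$. This proves the
proposition, using the Bass--Serre tree of $C*I$ when $I\cong\Z$.

Suppose finally that there are two vertices, with groups $C_1,C_2$. Join them by
a third edge $f$ with trivial group, and adjoin $f$ to both subgraphs. This
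replaces $G$ by $G*\Z$. It replaces $\Delta^\flat$ by a union of copies of
$\Delta^\flat$, joined by the lifts of $f$. These lifts are separating edges,
and are permuted freely and transitively. Each pair $(A,B)$ in a copy extends to
a pair $(A^*,B^*)$. If $A^*$ meets $B^*$, then $A$ meets $B$, because the lifts
of $f$ separate.

Contracting $f$ returns us to the previous case, with $C=C_1*C_2$. So a pair
$(A,B)$ with noncyclic stabiliser has a contact. Moreover, a pair $(A^*,B^*)$
that meets has stabiliser
$$K^*=C_1*C_2*I,$$
where $C_1,C_2$ stabilise the ends of a lift of $f$ in $A^*\cap B^*$, and $I$ is
as in Theorem \ref{col}(a).

The copies of $\Delta^\flat$ met by both $A^*$ and $B^*$, together with the
lifts of $f$ in $A^*\cap B^*$, form a tree. The group $K^*$ acts freely and
transitively on its edges. The orbits of its vertices correspond to the
$G$-orbits of pairs $(A,B)$ that meet, and the vertex stabilisers are the
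stabilisers of these pairs. There are two possibilities.

If there are two orbits, then $K^*=K_1*K_2$, where $K_j$ stabilises a pair with
set of contacts $K_j/C_j$. By the Kurosh subgroup theorem, $K_j=C_j*I_j$ for
some $I_j$. Comparing ranks gives $\rk I_1+\rk I_2=\rk I\le1$. So at most one of
the two pairs is exceptional, it has the required tree, and then $I\ne1$.

If there is one orbit, then $K^*\cong K*\Z$, and $K$ has two orbits of contacts.
Their stabilisers are conjugate in $K^*$ to $C_1$ and $C_2$. By the Kurosh
theorem, $K=C_1'*C_2'*I'$, where $C_1',C_2'$ stabilise contacts in the two
orbits. Now $\rk I'+1=\rk I$, so $I'=1$ and $I\ne1$. The Bass--Serre tree of
$C_1'*C_2'$ is the required tree.

In each case an exceptional pair forces $I\ne1$, so that $R$ is not a proper
power. This completes the induction. \hfill$\square$

\head{Example}
The first form in Theorem \ref{main}(b) occurs in \cite[\S4]{HS}. For the
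second, let $\G$ be a circuit with vertices $P,Q_1,P',Q_2$ in this order, and
let $\rho$ go round it once. Let $\La_i$ be the path $P,Q_i,P'$. The two halves
of a lift of $\rho$ lie in a pair of sheets with one contact over $P$ and one
over $P'$. Hence $M_1\cap_GM_2\cong\pi_1(P)*\pi_1(P')$, whereas
$M_1\cap_\Sigma M_2=\pi_1(P)$. So the rank can grow by an arbitrary amount on
passing from $\Sigma$ to $G$.

\head{Example}
Let $S$ be closed, let $Y$ be one side of an essential separating curve
$\alpha$, and let $R$ be a simple closed curve that fills $S$ together with
$\alpha$. The Dehn twist $\theta$ about $R$ induces the identity on $G$. So the
Magnus subgroups $M_1=\pi_1(Y)$ and $M_2=\theta_*(M_1)$ are equal in $G$. If an
essential simple closed curve $\gamma$ misses $\alpha$, then the geometric
intersection numbers satisfy
$i(\theta\alpha,\gamma)=i(R,\alpha)\,i(R,\gamma)>0$ by
\cite[Proposition 3.4]{FM}. Thus $\alpha$ and $\theta\alpha$ fill $S$, and every
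$J_\sigma$ is trivial. So Theorem \ref{main} fails without compatibility, and
the bound of Theorem \ref{inert} is attained by $H=M_2$.

\section{Relators that cross one or two slits}\label{secfew}

\begin{Theorem}\label{few}
Suppose that $R$ crosses no border of the piece $Y$, and crosses either exactly
two slits, or exactly one slit with algebraic intersection number zero. Then
$M=\pi_1(Y)$ embeds in $G$, and $M\cap gMg^{-1}$ has rank at most $2$ for all
$g\notin M$.
\end{Theorem}

\begin{proof}
The embedding is given by Lemma \ref{core}(a). Let $A\ne B$ be vertices of
$\Delta$ over $Y$ with $K=G_A\cap G_B$ noncyclic. They lie in one core, so we
may assume that $\G=\G_R$. This graph is a single vertex with one or two loops,
and by hypothesis there is an epimorphism $\phi:G\to\Z$ killing $M$. Take the
vertex as marker. We may assume that the image of $A$ in $\G'$ is not above that
of $B$. Choose $i$ so that the image of $A$ is the lowest vertex of $\G_i$, and
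let $D_i$ be the block of level $i$ containing $A$. It is principal.

Two disjoint sheets of Magnus subgraphs have only edges as contacts. By
Proposition \ref{pairs}, their common stabiliser has rank at most $2$. If $B$
lies over $\G_i$, then $B\in D_i$ by Lemma \ref{level}. We apply this remark in
$D_i$ to $A$ and $B$, whose images are subgraphs of type I.

Otherwise let $j>i$ be least such that $B$ lies over $\G_j$, and let $D_j$ be
the block of level $j$ containing $B$. The group $K$ fixes the geodesic from
$D_i$ to $D_j$ in $\T$. By Lemma \ref{level}, this has the form
$D_i,\omega_i,D_{i+1},\dots,\omega_{j-1},D_j$ with increasing levels. Since
$A\notin\omega_i$, the remark shows that $G_A\cap G_{\omega_i}$ has rank at most
$2$. Now intersect this group successively with the stabilisers of
$\omega_{i+1},\dots,\omega_{j-1}$ and $B$. Each of these is either the whole of
the preceding block or a sheet of a type I subgraph in it. By Proposition
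\ref{ineq} the rank stays at most $2$. The final intersection is $K$.
\end{proof}

\head{Example}
Let $\rho$ meet $\C$ exactly twice, either in two different slits of $Y$ or in
one slit in opposite directions. Then $\rho$ lifts to a circuit of length $2$ in
$\Delta$, whose vertices $A$ and $gA$ satisfy $\phi(g)\ne0$. The stabilisers of
its two edges generate a noncyclic subgroup of $G_A\cap G_{gA}$. Thus
$M\cap gMg^{-1}$ has rank exactly $2$, and $M$ is not cyclonormal. The double
cosets $MgM$ and $Mg^{-1}M$ are distinct, and both violate Theorem
\ref{main}(a) with $M_1=M_2=M$. So the number three in the definition of a
Magnus subgroup cannot be lowered.

\head{Example}
Let $S$ be closed of genus at least $2$, and let $Y$ be the complement of a
nonseparating curve, so that $\Sigma=\<M,s:s\beta s^{-1}=\beta'\>$. Choose
$w\in M$ such that $P=\<w,\beta,\beta'\>$ is free of rank $3$, and put
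$R=s^2w^{-1}$. Then $G=M*_PF$, where $F$ is free on $s,\beta$ and $P$ is
identified with the subgroup $\<s^2,\beta,s\beta s^{-1}\>$ of index $2$ in $F$.
Hence $M$ embeds in $G$, and $M\cap sMs^{-1}=P$ has rank $3$. So the condition
on the algebraic intersection number in Theorem \ref{few} cannot be dropped.

\end{document}
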